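\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theoremintro}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb C}
\newcommand{\bF}{\mathbb F}
\newcommand{\bG}{\mathbb G}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\oM}{\overline{\mathcal M}}
\newcommand{\git}{/\!/}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\codim}{codim}

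\title[Connected components of moduli of stable varieties]
{Explicit connected components of the moduli of stable varieties in dimension at least four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In every dimension $n\ge4$ we describe entire connected components of the moduli stack of stable varieties without boundary divisor. They are smooth, and up to finite groups they are GIT quotients of hyperplane arrangements. For $n=6,14,30,\dots$ the general member can be taken to be a smooth variety of Picard number one with $p_g=0$, an analogue of a Campedelli surface.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The moduli of varieties of general type are compactified by \emph{stable varieties}, which have semi log canonical (slc) singularities and ample canonical class \cite{KSB88,Kol23}. For curves the resulting stack is smooth and irreducible. In higher dimension it can be arbitrarily singular \cite{Vak06}, and the closure of a family of smooth varieties can meet other components along its boundary. To describe a connected component one therefore has to solve two problems: find all the stable limits, and then find all the deformations of each limit.

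Most of what is known concerns varieties assembled from varieties of smaller dimension. These include products of curves and their quotients \cite{vO05,Liu12}, certain Kodaira fibrations \cite{Rol10}, and products in general \cite{BHPS13}.

Outside this class, the first problem has been solved for a few families of surfaces. Alexeev and Pardini \cite{AP09} did so for Campedelli surfaces with $\pi_1=\bZ_2^3$ and for Burniat surfaces. They conjectured that the first compactification is a connected component, and showed that the second is not. Persson surfaces are treated in \cite{FNWZ26}, and boundary components for Kunev surfaces in \cite{LSS26}. For threefolds, Gallardo and Mukherjee \cite{GM26} construct irreducible components whose general member is an abelian cover of a weighted projective space. We know of no earlier complete description of a positive-dimensional connected component whose general member has dimension at least three and Picard number one.

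Here we solve both problems for two series of such varieties:
\begin{enumerate}
\item \emph{Campedelli $n$-folds}, for $n=2^{r-1}-2$ and $r\ge4$. The group $\bZ_2^r$ acts on $\bP^{2n+2}$ through its $2n+3$ nontrivial characters. A Campedelli $n$-fold is the quotient of a smooth intersection of $n+2$ diagonal quadrics by this action. For $r=3$ the same recipe gives the classical surfaces \cite{Miy77,MLPR09}.
\item Quotients of intersections of diagonal quadrics or cubics by groups which are allowed to have fixed points. These exist in all dimensions $n\ge4$.
\end{enumerate}

Let $\oM$ denote the moduli stack of stable varieties. We prove:

\begin{theoremintro}\label{thm:one}
Let $r\ge4$ and $n=2^{r-1}-2$. A Campedelli $n$-fold $X$ is smooth of Picard number one, with $K_X$ ample, $K_X^n=2^{n+2-r}$, $\pi_1(X)=\bZ_2^r$, and $h^i(\cO_X)=0$ for $i>0$.

The closure in $\oM$ of the locus of these varieties is a connected component of $\oM$. It is a smooth stack of dimension $n(n+1)$, with coarse moduli space
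\[
\big((\bP^n)^{2n+3}\git\PGL(n+1)\big)\big/\GL(r,\bF_2).
\]
Its members are exactly the quotients by $\bZ_2^r$ of the slc complete intersections of $n+2$ diagonal quadrics.
\end{theoremintro}

\begin{theoremintro}\label{thm:two}
Suppose that $n\ge5$ and $N=2n+3$, or that $n\ge4$ is even and $N=\frac32n+2$. Then $\oM$ has a smooth connected component whose general member is a terminal $n$-fold of Picard number one, and whose coarse moduli space is a finite quotient of the smooth Fano variety $(\bP^n)^N\git\PGL(n+1)$.

All members are Cohen--Macaulay, and some are not klt. In the second case all members are normal.
\end{theoremintro}

Both results are cases of Theorem~\ref{thm:main}, which identifies the stack itself.

\begin{remark}
We obtain nothing in dimensions two and three. In particular, Theorem~\ref{thm:one} is the analogue for $n=6,14,30,\dots$ of the conjecture in \cite{AP09}, but it does not decide that conjecture. Remark~\ref{rem:surfaces} shows where the argument stops.
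\end{remark}

In Theorem~\ref{thm:one} the singular varieties form a divisor, whose general members have ordinary double points or quotients of them by $\pm1$. A stable limit can have as many as $2^n$ irreducible components, which is more than its volume. On all our components the first kappa class is a positive multiple of the anticanonical class of the stack.

The proof combines two known ideas. Our varieties are abelian covers of $\bP^n$ branched along hyperplanes, and the numbers are chosen so that log canonical arrangements are the same as GIT stable ones. For seven lines this is the argument of \cite{AP09}; see \cite{Ale15} for weighted arrangements in general. This finds the limits. For the deformations we use the depth argument of Schlessinger \cite{Sch71}. The link between the two is that the log canonical condition keeps the fixed loci of the group in codimension at least three on \emph{every} limit, so that the depth argument applies along the whole boundary.

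The ground field is $\bC$.

\section{Preliminaries}

\subsection{Compact moduli of stable varieties}

A reduced scheme of pure dimension is \emph{deminormal} if it is $S_2$ and has at worst double crossings in codimension one. We refer to \cite{Kol23} for the definition of slc singularities.

\begin{definition}
A \emph{stable variety} is a connected projective slc variety $X$ with $K_X$ ample. A \emph{stable family} is a flat projective morphism $\cX\to S$ whose geometric fibers are stable varieties, such that all the sheaves $\omega_{\cX/S}^{[m]}$ are flat over $S$ and commute with base change.
\end{definition}

\begin{theorem}[{\cite[Ch.~8]{Kol23}}]
Stable families of fixed dimension and volume form a proper Deligne--Mumford stack with a projective coarse moduli space.
\end{theorem}

The stack $\oM$ is the disjoint union of these.

\subsection{Abelian covers}

Let $\pi\colon Y\to Z$ be the quotient by a generically free action of a finite abelian group, with $Y$ and $Z$ deminormal. Its \emph{Hurwitz divisor} is $\Delta=\sum a_EE$, where $E$ runs over the prime divisors not contained in the double locus of $Z$. One puts $a_E=1$ if $Y$ is singular over the generic point of $E$. Otherwise $a_E=1-1/e$, where $e$ is the ramification index.

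\begin{lemma}[{\cite[Lem.~2.3, Prop.~2.5]{AP12}}]\label{lem:hurwitz}
The divisor $K_Y$ is $\bQ$-Cartier if and only if $K_Z+\Delta$ is. In that case $K_Y\sim_\bQ\pi^*(K_Z+\Delta)$, and $Y$ is slc if and only if $(Z,\Delta)$ is slc.
\end{lemma}

\subsection{Complete intersections}

The next lemma makes no assumption on the singularities of $Y$.

\begin{lemma}\label{lem:ci}
Let $Y$ be a complete intersection of dimension at least two in a projective space, with homogeneous coordinate ring $S$. Let $Y^\circ\subset Y$ be an open subset whose complement has codimension at least three. Then:
\begin{enumerate}
\item $H^0(Y^\circ,\cO(k))=S_k$ and $H^1(Y^\circ,\cO(k))=0$ for all $k$;
\item $Y^\circ$ is connected and its \'etale fundamental group is trivial.
\end{enumerate}
\end{lemma}

\begin{proof}
For $Y^\circ=Y$, part (1) follows from the Koszul resolution, and part (2) is the Lefschetz theorem \cite[XII, Cor.~3.5]{SGA2}. Since $Y$ is Cohen--Macaulay, the local cohomology of $\cO(k)$ with supports in $Y\setminus Y^\circ$ vanishes in degrees at most two. This gives (1) in general, and with it the connectedness. Finite \'etale covers extend across closed subsets of codimension at least three in a local complete intersection \cite[X, Thm.~3.4]{SGA2}. This gives (2).
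\end{proof}

\section{Quotients of diagonal complete intersections}

\subsection{Definitions}

Let $p=2$ or $3$. Put $w=5$ if $p=2$, and $w=4$ if $p=3$. We fix an integer $c$, set
\[
N=pc-1,\qquad n=N-1-c,
\]
and assume that $n\ge4$. Note that
\begin{equation}\label{eq:numbers}
(p-1)N=p(n+1)+1,\qquad (p-1)w>2p .
\end{equation}

\begin{definition}
A subset $A$ of $V=\bF_p^r$ with $N$ elements is \emph{admissible} if
\begin{enumerate}
\item[(A1)] whenever $a_1+\dots+a_p=0$ with $a_i\in A$, one has $a_1=\dots=a_p$;
\item[(A2)] every affine hyperplane of $V$ misses at least $w$ points of $A$.
\end{enumerate}
\end{definition}

Condition (A1) is automatic for $p=2$. For $p=3$ it says that $A$ contains no affine line. We fix an admissible set for the rest of this section.

Let $\bP^{N-1}$ have coordinates $x_a$, $a\in A$. Let $T\subset\PGL(N)$ be the diagonal torus and $H\subset T$ its $p$-torsion subgroup. The group $\Gamma=\Hom(V,\mu_p)$ acts by $x_a\mapsto\gamma(a)x_a$. By (A2) no $\gamma\ne1$ is constant on $A$, so $\Gamma$ is a subgroup of $H$. We put $G=H/\Gamma$. By (A1),
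\begin{equation}\label{eq:invariants}
\bC[x]_p^{\,\Gamma}=\bigoplus_{a\in A}\bC\,x_a^p .
\end{equation}

Let $L\subset\bC^A$ be a subspace of dimension $n+1$. We define
\[
Y_L=\{x\in\bP^{N-1}\mid (x_a^p)_{a\in A}\in L\},\qquad X_L=Y_L/\Gamma .
\]
The scheme $Y_L$ is the preimage of $\bP(L)\simeq\bP^n$ under the $p$-th power map, which is finite and flat. Hence it is a complete intersection of $c$ diagonal hypersurfaces of degree $p$, with
\[
\omega_{Y_L}=\cO(pc-N)=\cO(1).
\]
If the coordinate functions $\ell_a$ on $L$ are all nonzero, they define hyperplanes $B_a\subset\bP(L)$. Then $Y_L$ is an $H$-cover and $X_L$ is a $G$-cover of $\bP(L)$, branched along the $B_a$.

Finally, let $\Sigma$ be the group of affine automorphisms of $V$ which preserve $A$. It acts on $\bP^{N-1}$ by permuting the coordinates.

\begin{lemma}\label{lem:normalizer}
The normalizer of $\Gamma$ in $\PGL(N)$ is $\cN=T\rtimes\Sigma$.
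\end{lemma}

\begin{proof}
The coordinates have distinct characters, so the fixed points of $\Gamma$ are the $N$ coordinate points. The normalizer permutes these, hence consists of monomial matrices, and it contains $T$. The preimage of $\Gamma$ in $\mu_p^A\simeq\bF_p^A$ is the space of restrictions to $A$ of affine functions on $V$. By (A2) the set $A$ spans $V$ affinely. Therefore a permutation of $A$ preserves this space exactly when it extends to an affine automorphism of $V$, and the extension is unique.
\end{proof}

\subsection{Compact moduli spaces}

Let $W\simeq(\bP^n)^N$ be the space of arrangements $(B_a)_{a\in A}$ of hyperplanes in $\bP^n$, polarized by $\cO(1,\dots,1)$. For a linear subspace $Z\subset\bP^n$, let $k(Z)$ be the number of $a\in A$ with $Z\subset B_a$.

\begin{lemma}\label{lem:git}
For an arrangement in $W$ the following are equivalent:
\begin{enumerate}
\item every nonempty proper linear subspace $Z\subset\bP^n$ satisfies
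\begin{equation}\label{eq:stable}
(p-1)\,k(Z)\le p\codim Z;
\end{equation}
\item the pair $\big(\bP^n,\frac{p-1}{p}\sum B_a\big)$ is log canonical;
\item the arrangement is GIT semistable;
\item the arrangement is GIT stable.
\end{enumerate}
The group $\PGL(n+1)$ acts freely on the set $W^s$ of these arrangements. The quotient $F$ is a smooth projective Fano variety of dimension $n(c-1)$.
\end{lemma}

\begin{proof}
Blowing up the intersections of the $B_a$ in order of increasing dimension gives a log resolution. The divisor corresponding to $Z$ has log discrepancy $\codim Z-\frac{p-1}{p}k(Z)$. Thus (1) and (2) are equivalent.

Write $d=\codim Z$. By \cite[Prop.~4.3]{MFK94}, semistability means that $k(Z)\le dN/(n+1)$ for all $Z$, and stability means that these inequalities are strict. By \eqref{eq:numbers} the inequality can be written as
\[
(p-1)\,k(Z)\le pd+\frac{d}{n+1}.
\]
Since $0<d<n+1$, both its weak and its strict form are equivalent to \eqref{eq:stable}. So the four conditions agree, and $F$ is a projective geometric quotient. It is nonempty because arrangements in general position satisfy \eqref{eq:stable}.

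The stabilizer of an arrangement in $\GL(n+1)$ is open in the vector space of matrices having the equation of every $B_a$ as an eigenvector. It is therefore connected. For a stable arrangement its image in $\PGL(n+1)$ is also finite, hence trivial. So $W^s\to F$ is a principal bundle, and $F$ is smooth of dimension $nN-n(n+2)=n(c-1)$.

The bundle $\omega_F^{-1}$ pulls back to $\omega_W^{-1}=\cO(n+1,\dots,n+1)$, whose linearization is unique. So $\omega_F^{-1}$ is the GIT polarization, and it is ample.
\end{proof}

Let $U\subset\operatorname{Gr}(n+1,\bC^A)$ be the open set of subspaces $L$ for which all $\ell_a$ are nonzero and the arrangement is stable. The hyperplanes of a stable arrangement have no common point, by \eqref{eq:numbers}, so their equations embed $\bC^{n+1}$ in $\bC^A$. Rescaling the equations moves the image by $T$. Thus $U\to F$ is a principal bundle for the standard action of $T$. This is the correspondence of Gelfand and MacPherson \cite{GM82}.

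\begin{lemma}\label{lem:fixed}
For every $L\in U$, the group $\Gamma$ acts freely on an open set $Y_L^\circ\subset Y_L$ whose complement has codimension at least three.
\end{lemma}

\begin{proof}
If $\gamma\ne1$ fixes $x$, then $\gamma$ is constant on $\{a\mid x_a\ne0\}$. This set thus lies in an affine hyperplane of $V$, and by (A2) at least $w$ coordinates of $x$ vanish. So the image of $x$ in $\bP(L)$ lies in an intersection $Z$ of branch hyperplanes with $k(Z)\ge w$. By \eqref{eq:stable} and \eqref{eq:numbers} we have $p\codim Z\ge(p-1)w>2p$.
\end{proof}

\begin{lemma}\label{lem:family}
For $L\in U$, the varieties $Y_L$ and $X_L$ are stable and Cohen--Macaulay, and $K_{X_L}^n=p^{c-r}$. If $p=3$, they are normal. The varieties $X_L$ form a stable family $\cX\to U$.
\end{lemma}

\begin{proof}
By \eqref{eq:stable}, at most two of the $B_a$ coincide if $p=2$, and no two coincide if $p=3$. Over the generic point of a simple branch hyperplane $t=0$, the cover $Y_L$ is \'etale locally $x^p=t$. Over that of a double one it is $x^2=y^2=t$. As a complete intersection, $Y_L$ is Cohen--Macaulay. Hence it is deminormal, and normal if $p=3$. The Hurwitz divisor of $Y_L\to\bP(L)$ is $\frac{p-1}{p}\sum B_a$. By Lemmas~\ref{lem:hurwitz} and~\ref{lem:git}, $Y_L$ is stable.

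The quotient $X_L$ is Cohen--Macaulay, and $Y_L\to X_L$ is \'etale in codimension two by Lemma~\ref{lem:fixed}. So $X_L$ is deminormal. Lemma~\ref{lem:hurwitz} shows that it is stable, of volume $\deg Y_L/|\Gamma|=p^{c-r}$.

The $Y_L$ form a flat Gorenstein family $\cY\to U$. Let $q\colon\cY\to\cX=\cY/\Gamma$ be the quotient map. For every $m$, the sheaf $(q_*\omega_{\cY/U}^m)^\Gamma$ is a direct summand of $q_*\omega_{\cY/U}^m$. It is therefore flat over $U$, has Cohen--Macaulay fibers, and commutes with base change. It agrees with $\omega_{\cX/U}^m$ where $q$ is \'etale, so it equals $\omega_{\cX/U}^{[m]}$.
\end{proof}

\subsection{Deformations and isomorphisms}

\begin{proposition}\label{prop:smooth}
The classifying morphism $U\to\oM$ of the family $\cX$ is smooth.
\end{proposition}

\begin{proof}
We check the infinitesimal lifting criterion. Let $R'\to R$ be a surjection of local Artin $\bC$-algebras with residue field $\bC$. Let $L_R\in U(R)$ have closed point $L$, and let $Y_R\to X_R$ be the corresponding families. Let $X'$ be a stable family over $R'$ extending $X_R$. We must find $L'\in U(R')$ lifting $L_R$, and an isomorphism $X'\simeq X_{L'}$ which is the identity over $R$. A superscript $\circ$ will denote the open subscheme supported on $Y_L^\circ$ or on $Y_L^\circ/\Gamma$.

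\emph{Step 1: the cover.}
Finite \'etale covers extend uniquely over nilpotent thickenings. So the $\Gamma$-torsor $Y_R^\circ\to X_R^\circ$ extends to a $\Gamma$-torsor $Y'^\circ\to X'^\circ$. The scheme $Y'^\circ$ is flat over $R'$ with Gorenstein fiber. Its relative dualizing sheaf is thus a $\Gamma$-linearized line bundle, which restricts to that of $Y_R^\circ$. Adjunction identifies the latter with $\cO(1)$, equivariantly up to a character of $\Gamma$. After twisting by this character we obtain a linearized line bundle $\cO'(1)$ on $Y'^\circ$ extending $\cO(1)$.

\emph{Step 2: the graded ring.}
Put
\[
S'=\bigoplus_{k\ge0}H^0(Y'^\circ,\cO'(k)).
\]
By Lemmas~\ref{lem:fixed} and~\ref{lem:ci} we have $H^1(Y_L^\circ,\cO(k))=0$. Induction on the length gives $H^1(Y'^\circ,\cO'(k)\otimes M)=0$ for every finite $R'$-module $M$. So the functor $M\mapsto H^0(Y'^\circ,\cO'(k)\otimes M)$ is exact. It follows that this functor is $S'_k\otimes M$ and that $S'_k$ is free of finite rank.

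Let $S_R=R[x]/I_R$ be the coordinate ring of $Y_R$, which is flat over $R$. The natural map $S_R\to S'\otimes R$ is a map of flat modules, and it is an isomorphism modulo the maximal ideal by Lemma~\ref{lem:ci}(1). Hence $S'\otimes R=S_R$.

\emph{Step 3: the equations.}
Lift each $x_a$ to a $\Gamma$-eigenvector in $S'_1$. By Nakayama's lemma this defines an equivariant surjection $R'[x]\to S'$. Let $I'$ be its kernel. Since $S'$ is flat, $I'\otimes R=I_R$. So $I'$ is generated by $I'_p$, which is a direct summand of $R'[x]_p$ of rank $c$.

The group $\Gamma$ acts trivially on $I'_p\otimes\bC$. By Nakayama's lemma the nontrivial isotypic components of $I'_p$ vanish. By \eqref{eq:invariants}, $I'_p$ is therefore a direct summand of $\bigoplus_a R'x_a^p$. Its annihilator is a point $L'\in U(R')$ lifting $L_R$, and $\operatorname{Proj}S'=Y_{L'}$.

\emph{Step 4: the isomorphism.}
The lifted sections generate $\cO'(1)$ and define an equivariant morphism $Y'^\circ\to Y_{L'}^\circ$. Both sides are flat over $R'$ and the morphism is the identity over $R$, so it is an isomorphism. Dividing by $\Gamma$ gives $X'^\circ\simeq X_{L'}^\circ$.

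The schemes $X'$ and $X_{L'}$ are flat over $R'$ with $S_2$ fiber. Their structure sheaves are thus the direct images of those of $X'^\circ$ and $X_{L'}^\circ$, and the isomorphism extends to $X'\simeq X_{L'}$. Over $R$ it is the identity on $X_R^\circ$, hence on $X_R$.
\end{proof}

\begin{remark}\label{rem:surfaces}
For Campedelli surfaces one has $A=\bF_2^3\setminus0$, and (A2) fails. Four of the seven branch lines may pass through one point, and $\Gamma$ can then have fixed points, which have codimension two. The vanishing used in Step~2 is no longer available.
\end{remark}

An element $t\in T$ carries $Y_L$ to $Y_{t^pL}$, and $\Sigma$ permutes the coordinates. So $\cN$ acts on the family $\cY\to U$, and $\cN/\Gamma$ acts on $\cX\to U$.

\begin{proposition}\label{prop:isom}
For $L_1,L_2\in U$, every isomorphism $\psi\colon X_{L_1}\to X_{L_2}$ is induced by a unique element of $\cN/\Gamma$ carrying $L_1$ to $L_2$.
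\end{proposition}

\begin{proof}
By Lemma~\ref{lem:fixed} there are open sets $X_i^*\subset X_{L_i}$, matched by $\psi$ and with complements of codimension at least three, over which the covers $Y_{L_i}\to X_{L_i}$ are \'etale. By Lemma~\ref{lem:ci}(2), their preimages $Y_i^*$ are their universal \'etale covers. So $\psi$ lifts to an isomorphism $Y_1^*\to Y_2^*$. The lift is unique up to $\Gamma$, and it conjugates $\Gamma$ to $\Gamma$.

The lift preserves the dualizing sheaves, which are $\cO(1)$. By Lemma~\ref{lem:ci}(1) it induces an isomorphism of the homogeneous coordinate rings. It is therefore the restriction of a unique $g\in\PGL(N)$, and $gY_{L_1}=Y_{L_2}$. By this uniqueness, $g$ normalizes $\Gamma$ inside $\PGL(N)$. We conclude by Lemma~\ref{lem:normalizer}.
\end{proof}

\subsection{The connected component}

\begin{theorem}\label{thm:main}
For every admissible set $A$, the stack $\cM_A=[U/(\cN/\Gamma)]$ maps isomorphically onto a connected component of $\oM$. It is smooth, and it is a gerbe with group $G$ over $[F/\Sigma]$. In particular, its coarse moduli space is $F/\Sigma$.
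\end{theorem}

\begin{proof}
The family $\cX$ descends to $\cM_A$ and defines a morphism $\cM_A\to\oM$. It is smooth by Proposition~\ref{prop:smooth}, and fully faithful on $\bC$-points by Proposition~\ref{prop:isom}. So it is representable, and its base change to any scheme of finite type is smooth and injective on $\bC$-points. Hence it is an open immersion.

The subgroup $H\subset\cN$ acts trivially on $U$. The $p$-th power map identifies $T/H$ with $T$, acting on $U$ in the standard way. Thus $[U/(\cN/H)]=[F/\Sigma]$, and $\cM_A$ is a gerbe over this stack with group $H/\Gamma=G$. By Lemma~\ref{lem:git}, $\cM_A$ is smooth, connected and proper. Its image is therefore also closed.
\end{proof}

\begin{lemma}\label{lem:general}
If the hyperplanes $B_a$ are in general position, then $X_L$ is terminal of Picard number one. It is smooth if and only if $p=2$ and $A$ is the complement of a point in $V$.
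\end{lemma}

\begin{proof}
The variety $Y_L$ is a smooth complete intersection of dimension at least four. So it has Picard number one, and so does $X_L$. At a point $y\in Y_L$, the vanishing coordinates $x_a$, divided by a nonvanishing one, are part of a local coordinate system. If $\gamma\ne1$ fixes $y$, then by (A2) it multiplies at least $w$ of them by nontrivial $p$-th roots of unity. Its age is thus at least $w/p>1$. By the Reid--Tai criterion \cite{Rei87}, $X_L$ is terminal.

No element of $\Gamma$ is a reflection, so $X_L$ is smooth exactly when the action is free. Any $n$ of the $B_a$ meet and no $n+1$ do. Hence the action is free exactly when every affine hyperplane of $V$ contains at most $N-(n+1)=c$ points of $A$. If $p=2$ and $|V|=N+1=2c$, this holds.

Conversely, suppose that it holds. Since $N=pc-1$, in each class of $p$ parallel hyperplanes one contains $c-1$ points of $A$ and the others contain $c$. So $\big|\sum_{a\in A}\gamma(a)\big|=1$ for all $\gamma\ne1$. Parseval's identity reads $N^2+|V|-1=N|V|$, which gives $|V|=N+1$. For $p=3$ we have $r\ge2$, and the complement of a point contains a line, contrary to (A1).
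\end{proof}

Let $f$ be the universal family over $\cM_A$, and let $\kappa_1=f_*(K_f^{n+1})$ be the first kappa class. See \cite{Ale23} for these classes and for the case of surfaces.

\begin{proposition}
With rational coefficients, $\kappa_1=-\frac{p-1}{p}\,K_X^n\cdot K_{\cM_A}$.
\end{proposition}

\begin{proof}
We may pass to the finite \'etale cover $[U/(T/\Gamma)]$, which is a gerbe over $F$. There the universal family is a $G$-cover of the pullback of
\[
\rho\colon\cP=(W^s\times\bP^n)/\PGL(n+1)\to F,
\]
branched along the universal hyperplanes $\cB_a$. Put $h=-K_\rho/(n+1)$ and $\lambda=-K_F/(n+1)$. Comparing classes on $W^s\times\bP^n$ gives $\sum\cB_a=Nh+\rho^*\lambda$. By \eqref{eq:numbers},
\[
K_\rho+\tfrac{p-1}{p}\sum\cB_a=\tfrac1p\big(h+(p-1)\rho^*\lambda\big),
\]
and $K_f$ is the pullback of this class. We have $\rho_*h^n=1$. Also $\rho_*h^{n+1}=0$, because $\PGL(n+1)$ has no nontrivial characters. Hence $\kappa_1=|G|\,p^{-n-1}(n+1)(p-1)\lambda$. It remains to note that $|G|=p^{n+c-r}=p^nK_X^n$.
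\end{proof}

\section{Campedelli $n$-folds}

In this section $p=2$, $r\ge4$ and $A=\bF_2^r\setminus0$. Thus $c=2^{r-1}=n+2$ and $N=2n+3$.

\subsection{Proof of Theorem~\ref{thm:one}}

\begin{proof}
An affine hyperplane misses at least $2^{r-1}-1\ge7$ points of $A$, so $A$ is admissible. An affine automorphism preserving $A$ fixes $0$, so $\Sigma=\GL(r,\bF_2)$.

Every complete intersection of $n+2$ diagonal quadrics is some $Y_L$. If some $\ell_a$ vanishes, then $Y_L$ is not reduced. If three of the $B_a$ coincide, then $Y_L$ has at least four branches along a divisor. In the remaining cases Lemma~\ref{lem:hurwitz} applies, and by Lemma~\ref{lem:git} the variety $Y_L$ is slc exactly when $L\in U$. The smooth $Y_L$ form a nonempty open subset of $U$. The assertions about moduli now follow from Theorem~\ref{thm:main}.

Suppose that $Y_L$ is smooth. No $n+1$ of the $B_a$ have a common point. Otherwise a linear relation among their equations would give one of the defining quadrics, and this quadric would be singular at a point of $Y_L$. So Lemma~\ref{lem:general} applies: $\Gamma$ acts freely, and $X=X_L$ is smooth of Picard number one. Since $Y_L$ is simply connected, $\pi_1(X)=\Gamma$. The volume is given by Lemma~\ref{lem:family}.

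For $0<i<n$ the group $H^i(\cO_{Y_L})$ vanishes, hence so does $H^i(\cO_X)$. As $n$ is even, $\chi(\cO_{Y_L})=1+N=2^r$. Therefore $\chi(\cO_X)=1$ and $h^n(\cO_X)=0$.
\end{proof}

The first case is that of sixfolds with $K^6=16$ and $\pi_1=\bZ_2^4$. They are $\bZ_2^{10}$-covers of $\bP^6$ branched along $15$ hyperplanes, and their component has dimension $42$.

\subsection{Degenerate Campedelli $n$-folds and their singularities}

The next two lemmas extend statements proved for surfaces in \cite{AP09}. For a subset $I\subset A$ with $n+1$ elements, let $D_I\subset F$ be the locus where the hyperplanes $B_a$, $a\in I$, have a common point. It is defined by a determinant, so the $D_I$ are distinct prime divisors.

\begin{lemma}
The singular varieties $X_L$ are those lying over $\bigcup_I D_I$. Over a general point of $D_I$ the singularities are as follows.
\begin{enumerate}
\item If $I\cup\{0\}$ is a linear hyperplane of $\bF_2^r$, there are $2^{n+2-r}$ singular points, each isomorphic to $\{z_0^2+\dots+z_n^2=0\}/\pm1$.
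\item Otherwise there are $2^{n+1-r}$ ordinary double points.
\end{enumerate}
\end{lemma}

\begin{proof}
At a general point of $D_I$ there is a single relation $\sum_{a\in I}\lambda_a\ell_a=0$, with all $\lambda_a\ne0$. The arrangement has normal crossings away from the common point $z$ of these $n+1$ hyperplanes. There $Y_L$ is smooth, and $\Gamma$ acts freely because a fixed point has at least $n+1$ vanishing coordinates.

Over $z$ there are $2^{n+1}$ points of $Y_L$, each with local equation $\sum_{a\in I}\lambda_ax_a^2=0$. An element $\gamma\ne1$ fixes one of them exactly when it is constant on $A\setminus I$. This set has $n+2$ elements, so the condition is $I\cup\{0\}=\ker\gamma$. In that case $\gamma$ acts by $-1$ on the $n+1$ local coordinates. Counting orbits gives (1) and (2). In case (1) the generator of the dualizing sheaf changes sign, so the quotient is indeed singular.

Being singular is a closed condition, so $X_L$ is singular over all of $D_I$. Outside $\bigcup_I D_I$ it is smooth by Lemma~\ref{lem:general}.
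\end{proof}

\begin{lemma}
Suppose that exactly $k$ pairs of hyperplanes coincide, say $B_{a_i}=B_{b_i}$ for $1\le i\le k$. Let $s$ be the dimension of the span of the vectors $a_i+b_i$. Then $X_L$ has $2^{k-s}$ irreducible components. The largest value of this number is $2^n$.
\end{lemma}

\begin{proof}
Rescale so that $\ell_{a_i}=\ell_{b_i}$. Then $Y_L$ is the union of the $2^k$ subvarieties $x_{b_i}=\varepsilon_ix_{a_i}$, where $\varepsilon_i=\pm1$. Each of them is obtained by extracting square roots of ratios of $N-k$ pairwise nonproportional linear forms, so it is irreducible by Kummer theory. An element $\gamma$ multiplies $\varepsilon_i$ by $\gamma(a_i+b_i)$. Hence there are $2^{k-s}$ orbits.

We have $k\le n+1$, and $s\ge1$ if $k\ge1$, so $k-s\le n$. For equality, fix $e\in A$ and pair each $a\ne e$ with $a+e$. Assign the $n+1$ coordinate hyperplanes to these pairs and a general hyperplane to $e$. This arrangement satisfies \eqref{eq:stable}.
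\end{proof}

\section{Components in every dimension $n\ge4$}

\subsection{Admissible sets}

\begin{lemma}\label{lem:exist}
Admissible sets with $N$ elements exist for $p=2$ and every odd $N\ge13$, and for $p=3$ and every $N\ge8$ with $N\equiv2\pmod 3$.
\end{lemma}

\begin{proof}
We look for $A$ inside the cube $C_r=\{0,1\}^r\subset\bF_p^r$, where $2^{r-1}<N\le2^r$. Every subset of the cube satisfies (A1). An affine hyperplane contains at most half of $C_r$, as one sees by pairing the points along a coordinate which occurs in its equation. So if $N\ge2^{r-1}+w$, any subset with $N$ elements is admissible.

Otherwise take
\[
A=(A_0\times\{0\})\cup(A_1\times\{1\}),\qquad A_0,A_1\subset C_{r-1},\quad |A_0|=N-w,\quad |A_1|=w.
\]
A hyperplane on which the last coordinate is constant misses one of the two layers, hence at least $w$ points. Any other hyperplane cuts each layer $\bF_p^{r-1}\times\{t\}$ in a hyperplane, so it misses at least $N-w-2^{r-2}$ points of $A_0\times\{0\}$.

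This number is at least $w$ whenever $2^{r-2}\ge2w-1$. The cases left are $(p,N)=(2,17)$, $(2,19)$ and $(3,11)$. For $(2,19)$ the number equals $w$. In the other two it equals $w-1$, and $r=w$. There we let $A_1$ consist of $0$ and the $r-1$ standard basis vectors. This set lies in no hyperplane of $\bF_p^{r-1}$, which supplies one more missed point.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:two}}

\begin{proof}
In the first case take $p=2$ and $c=n+2$. In the second take $p=3$ and $c=\frac n2+1$. Lemma~\ref{lem:exist} provides an admissible set $A$, and $\cM_A$ is a smooth connected component of $\oM$ by Theorem~\ref{thm:main}. The variety $F$ is smooth and Fano by Lemma~\ref{lem:git}. The general member is described in Lemma~\ref{lem:general}. By Lemma~\ref{lem:family}, all members are Cohen--Macaulay, and they are normal if $p=3$.

It remains to find members which are not klt. For $p=2$, let two hyperplanes coincide and take the others general. Then \eqref{eq:stable} holds and $X_L$ is not normal. For $p=3$, let three hyperplanes lie in a pencil and take the others general. Then \eqref{eq:stable} holds, with equality along the axis of the pencil. The pair $(\bP^n,\frac23\sum B_a)$ is not klt, and by \cite[Prop.~5.20]{KM98} neither is $X_L$.
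\end{proof}

The smallest example has $p=3$ and $A=\{0,1\}^3\subset\bF_3^3$. Its members are normal fourfolds of volume $1$, the quotients by $\bZ_3^3$ of the intersections of three diagonal cubics $Y_L\subset\bP^7$, $L\in U$. They form a smooth connected component of dimension $8$.

\end{document}
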